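\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bdy}{\partial}
\newcommand{\dD}{d_{\calD}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[equation]{Claim}

\begin{document}

\title[The distance estimate for the disk complex]{Sharp constants in the distance estimate for the disk complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masur and Schleimer showed that distance in the disk complex of a genus $g$ handlebody is comparable to the sum of the projection distances in holes that are at least $c$. We prove that the threshold $c$ and the lower bound on distance can be taken independent of the genus. We prove that the best constant in the upper bound is $c^{3g-4}$, up to a factor $C^{\pm g}$ with $C$ universal.
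\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine how the distance estimate for the disk complex depends on the genus. Let $V$ be a handlebody of genus $g \geq 2$, with boundary $S$. A \emph{meridian} is an essential curve in $S$ that bounds a disk in $V$. The meridians span the disk complex $\calD(V)$ inside the curve complex $\calC(S)$. A subsurface $X \subset S$ is a \emph{hole} if every meridian cuts it. Write $\dD$ for distance in $\calD(V)$ and $d_X$ for subsurface projection distance. For meridians $a$ and $b$ set
\[
\Sigma_c(a,b) = \sum_{X \text{ a hole}} [d_X(a,b)]_c ,
\]
where $[r]_c$ is $r$ if $r \geq c$ and is zero otherwise.

Masur and Schleimer~\cite[Theorem~19.1]{MS} proved that, for every $c$ above a threshold depending on $g$, there is a constant $A$ with
\begin{equation}\label{Eqn:MS}
\Sigma_c \leq A\, \dD + A \qquad \text{and} \qquad \dD \leq A\, \Sigma_c + A .
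\end{equation}
This estimate underlies their proof that $\calD(V)$ is hyperbolic. They give no bound for the threshold or for $A$. Since then the hyperbolicity constant of the curve complex (see~\cite{HPW} and its references), the bounded geodesic image constant~\cite{Webb}, and the quasi-convexity constant of the set of meridians~\cite{HamI, Vokes} have all been shown to be independent of the genus. It is natural to ask the same of \eqref{Eqn:MS}. For the threshold and for the first inequality the answer is yes.

\begin{theorem}\label{Thm:Main}
There is a universal constant $C$ so that, for all $g \geq 2$, all $c \geq C$, and all meridians $a$ and $b$,
\[
\frac{1}{C}\, \Sigma_c(a,b) \;\leq\; \dD(a,b) \;\leq\; (Cc)^{3g-5} \big( \Sigma_c(a,b) + c \big).
\]
\end{theorem}

For the second inequality the answer is no. Both the multiplicative and the additive constants above are best possible, apart from the value of $C$.

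\begin{theorem}\label{Thm:Sharp}
There is a universal constant $C$ so that, for all $g \geq 2$ and all $c \geq C$, there are meridians $a$ and $b$ with
\[
\dD(a,b) \;\geq\; (c/C)^{3g-5} \big( \Sigma_c(a,b) + c \big).
\]
They may be chosen with $\Sigma_c(a,b) = 0$, or with $\Sigma_c(a,b)$ arbitrarily large.
\end{theorem}

\begin{corollary}
There is a universal $C$ so that, for $g \geq 2$ and $c \geq C$, the least constant $A$ in \eqref{Eqn:MS} satisfies $(c/C)^{3g-4} \leq A \leq (Cc)^{3g-4}$. \qed
\end{corollary}

We do not compute $C$.

\subsection*{Earlier work}
Hamenst\"adt~\cite{HamRel, HamI} gave a second approach to the geometry of $\calD(V)$, through a hierarchy of electrified disk graphs. We know of no earlier bound on $A$ in terms of $g$ and $c$. The closest results concern other distance formulas. For the Masur--Minsky formula for the mapping class group~\cite{MM00}, Aougab, Taylor and Webb~\cite{ATW} bound the constants from below exponentially, and from above factorially, in $|\chi(S)|$. Watanabe~\cite{Watanabe} makes the Choi--Rafi formula~\cite{CR} for intersection number effective, again with constants of factorial type.

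\subsection*{The method}
From~\cite{MS} we use the classification of holes, but not the distance estimate. The lower bound is proved in Section~\ref{Sec:Lower}. As in~\cite{MM00} we record when a path makes progress in each subsurface. On the order of $g$ nested holes can be active at one time; we show that it suffices to charge each step to the smallest of them.

For the upper bound we use the disk surgery sequences of Masur and Minsky~\cite{MM04}. Vokes~\cite{Vokes} observed that these consist of bicorns, in the sense of Przytycki and Sisto~\cite{PS}. In Section~\ref{Sec:Paths} we control their projections with universal constants. This takes the place of the train track results of~\cite{MMS}. In Section~\ref{Sec:Partition} we cut one such sequence into intervals. On each interval, all large projections are confined to a disjoint union $W$ of non-holes. Section~\ref{Sec:Intersection} bounds the number of intersections outside of $W$, and Section~\ref{Sec:Shortcuts} turns this into a bound on distance. We never restart the construction inside a subsurface, so errors do not accumulate along a chain of holes. Section~\ref{Sec:Sharp} builds the examples, from a chain of $3g-4$ nested holes.

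\section{Background on complexes}

A constant is \emph{universal} if it is independent of the genus and of all other choices. The constants implicit in $O(\cdot)$ are universal. References to~\cite{MS} use the numbering of its first arXiv version.

\subsection{Subsurface projections}
A \emph{domain} is a compact connected essential subsurface of $S$, other than a pair of pants. We allow annuli and $S$ itself. The complexity of $S_{h,n}$ is $\xi = 3h - 3 + n$. We say $Y$ is \emph{nested} in $X$ if, up to isotopy, either $Y = X$, or $Y$ lies in $X$ and is not a peripheral annulus. Two domains \emph{overlap} if the boundary of each cuts the other. If they do not overlap then, after an isotopy, they are disjoint or one contains the other.

Suppose a curve $x$ cuts a non-annular subsurface $X$. Then $\kappa_X(x)$ is the set of essential arcs, or the curve, in which $x$ meets $X$ after tightening. For any domain $X$ the projection $\pi_X(x) \subset \calC(X)$ is as in~\cite[Section~4]{MS}, and $d_X(x,y)$ is the diameter of $\pi_X(x) \cup \pi_X(y)$. Whenever we assert that $d_X(x,y)$ is large, we mean in particular that $x$ and $y$ cut $X$. The following hold, for a universal $M$.

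\begin{itemize}
\item[(P1)] The distance $d_X(x,y)$ is bounded in terms of the intersection number $\iota(x,y)$ alone, and is at most $3$ if $x$ and $y$ are disjoint. The same holds for arcs in a non-annular $X$. If $X$ is a hole then $d_X \leq 3\dD + 3$. See~\cite[Sections~2, 4 and~5]{MS}.
\item[(P2)] The complexes $\calC(X)$ are hyperbolic, with a universal constant~\cite{HPW}.
\item[(P3)] If $Y$ is strictly nested in $X$ and $d_Y(x,y) > M$, then every geodesic in $\calC(X)$ from $\pi_X(x)$ to $\pi_X(y)$ has a vertex missing $Y$. This is the bounded geodesic image theorem~\cite{MM00, Webb}, together with the fact that $\pi_Y \circ \pi_X$ is within $O(1)$ of $\pi_Y$.
\item[(P4)] If $X$ and $Y$ overlap and $x$ cuts both, then $d_X(x, \bdy Y) \leq M$ or $d_Y(x, \bdy X) \leq M$. This is Behrstock's inequality~\cite{Behrstock}; for Leininger's universal constant see~\cite[Lemma~2.5]{Mangahas}.
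\end{itemize}

We also use the local-to-global principle for hyperbolic spaces~\cite{CDP}. A concatenation of sufficiently long uniform quasi-geodesics, with bounded Gromov products at the junctions, is a uniform quasi-geodesic.

Suppose that $x$, $y$ and $\bdy X$ are pairwise in minimal position. We may push $\bdy X$ into $X$, across triangles with sides on $x$, $y$ and $\bdy X$, until $x \cap X$ and $y \cap X$ are in minimal position in $X$. We call this \emph{expelling triangles} from $X$.

\subsection{Holes}
A hole $X$ is \emph{large} if $\pi_X(\calD(V))$ has diameter at least $61$. We collect Theorems~10.1, 11.6 and~12.1, Corollary~9.2, and Lemmas~12.12 and~12.13 of~\cite{MS}.

\begin{theorem}[Masur--Schleimer]\label{Thm:Holes}
A large hole $X$ is not an annulus, and $\pi_X(\calD(V))$ has infinite diameter.
\begin{enumerate}
\item If $X$ is compressible then it is filled by two meridians.
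\item If $X$ is incompressible then it is a horizontal boundary component of an $I$--bundle in $V$, whose base $F$ supports a pseudo-Anosov map.
\item If this base $F$ is orientable, then the other horizontal boundary component $X'$ is also a hole. For every meridian $x$ the fibers identify $\pi_X(x)$ with $\pi_{X'}(x)$, up to $O(1)$.
\item If a large hole $Z$ is disjoint from $X$, then $X$ is as in (3) and $Z$ cannot be made disjoint from $X'$. \qed
\end{enumerate}
\end{theorem}

In case (3) we call $X$ \emph{paired}, with \emph{partner} $X'$. Then $X'$ is paired and $X'' = X$. Indeed, by (4) the homeomorphic domains $X$ and $X''$ are equal or overlap. If they overlap, then a meridian projecting far out in $\calC(X)$ violates (P4).

Every large hole with $\xi(X) = 1$ is paired. For if $X$ contained intersecting meridians, surgery would give disjoint non-isotopic meridians in $X$. One of these would be peripheral, which is impossible in a hole. So (2) applies. If $F$ were non-orientable then $\chi(F) = -1$, and $F$ would support no pseudo-Anosov map~\cite[Lemma~2.6]{MS}.

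\subsection{Curves in graphs}
Let $G$ be a graph embedded in a non-annular domain $X$. It \emph{carries} a curve or arc \emph{with multiplicity $r$} if the latter is homotopic to an edge path using each edge at most $r$ times. If $G$ has $e$ edges, then two curves or arcs carried with multiplicity $r$ have intersection number $O(r^2e^2)$.

\begin{lemma}\label{Lem:Graph}
If $G$ carries a non-trivial non-peripheral loop, then it carries a vertex of $\calC(X)$ with multiplicity two. The hypothesis holds if $G$ is a union of two subarcs that cross three times and that belong to essential arcs or curves in minimal position in $X$.
\end{lemma}

\begin{proof}
If all boundary curves of a neighborhood of a graph are trivial or peripheral, then the graph either fills $X$ or lies in a union of disks and boundary collars. Since $X$ is not a pair of pants, deleting one edge cannot change the first alternative into the second. So delete edges from $G$ until some boundary curve is essential and non-peripheral. This curve is carried with multiplicity two.

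For the second statement, give $X$ a hyperbolic metric with cusps and make the two arcs geodesic. If all loops in $G$ are trivial or peripheral then $G$ lifts to the universal cover or to the cyclic cover of a cusp. There, two simple geodesics cross at most twice.
\end{proof}

\section{The lower bound on distance}\label{Sec:Lower}

\begin{theorem}\label{Thm:Lower}
There is a universal $c_0$ so that $\Sigma_{c}(a,b) = O(\dD(a,b))$ for all $c \geq c_0$.
\end{theorem}

Fix a geodesic $a = x_0, \ldots, x_n = b$ in $\calD(V)$. All holes in this section are large. For a hole $X$ define
\[
f_X(i) = d_X(a, x_i) - d_X(x_i, b), \qquad h_X(i) = d_X(a,b) - |f_X(i)| .
\]
The three distances in $X$ between $a$, $x_i$ and $b$ are all at least $h_X(i)/2$. If $X$ is paired, replace both $h_X$ and $h_{X'}$ by their maximum; this is a change of $O(1)$. Fix a universal $K_0$ so that $h_X(i) \geq K_0$ forces the three distances to exceed $2M$. In this case $X$ is \emph{weakly active} at time $i$. It is \emph{active} if $h_X(i) \geq K_1$, for a larger universal constant $K_1$ chosen below.

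Two holes $X$ and $Y$ that are weakly active at time $i$ do not overlap. For at most one of $a, x_i, b$ is within $M$ of $\bdy Y$ in $X$, and at most one is within $M$ of $\bdy X$ in $Y$. A remaining one would violate (P4).

Suppose that $Y \subsetneq X$ is weakly active at $i$. By (P3), geodesics in $\calC(X)$ from $x_i$ to $a$ and to $b$ both pass near $\bdy Y$. Thus
\begin{equation}\label{Eqn:Pinned}
f_X(i) = d_X(a, \bdy Y) - d_X(\bdy Y, b) + O(1).
\end{equation}
Let $B$ be twice the error in \eqref{Eqn:Pinned}. Choose $K_1$ so that, if $X$ is active at $i$ and $|f_X(i) - f_X(j)| \leq B$, then $X$ is weakly active at $j$. We say a hole \emph{covers} the step $[i,i+1]$ if it is active at both ends.

\begin{claim}\label{Clm:Covered}
If every step of $[p,q]$ is covered by a hole strictly nested in $X$, then $|f_X(p) - f_X(q)| \leq B$.
\end{claim}

\begin{proof}
We induct on $\xi(X)$, and may assume $p < q$. Let $Y_i \subsetneq X$ cover $[i,i+1]$, and let $Y = Y_m$ have maximal complexity among these. By \eqref{Eqn:Pinned} it suffices to show that $Y$ is weakly active throughout $[p,q]$.

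Suppose that $m < j \leq q$ and that $Y$ is weakly active at $m, \ldots, j-1$. For $m \leq i < j$ the hole $Y_i$ does not overlap $Y$. So it is nested in $Y$ or disjoint from $Y$. In the latter case Theorem~\ref{Thm:Holes}(4) says that $Y_i$ has a partner meeting $Y$. The partner covers the same step and has the same complexity, so it is nested in $Y$. Thus every step of $[m,j]$ is covered by a hole nested in $Y$. Let $[i,i+1]$ be the last of these steps that is covered by $Y$ itself. The claim for $Y$ gives $|f_Y(i+1) - f_Y(j)| \leq B$. So $Y$ is weakly active at $j$. Times before $m$ are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Say that $X$ \emph{owns} a step if it is minimal among the holes covering that step. Suppose that $X$ and $Z$ are distinct owners of one step. They are disjoint, so both are paired. We may assume $\xi(X) \leq \xi(Z)$. The partner $X'$ covers the step and meets $Z$, so it is nested in $Z$. Thus $Z = X'$. So a step has at most two owners.

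Now suppose that $d = d_X(a,b) \geq c_0$, with $c_0$ large. The function $f_X$ runs from $-d + O(1)$ to $d - O(1)$, changing by at most $6$ at each step. Divide $[-d + K_1, d - K_1]$ into ranges of length $B + 13$, discarding any remainder. Each range is crossed during an interval of time on which $f_X$ stays inside the range and changes by more than $B$. The hole $X$ is active on this interval, so by Claim~\ref{Clm:Covered} it owns one of its steps. Thus $d$ is at most a universal multiple of the number of steps owned by $X$. Now sum over $X$.
\end{proof}

\section{Paths for the disk complex}\label{Sec:Paths}

\subsection{Surgery paths}
We recall the construction of~\cite{MM04}, in the form given in~\cite{Vokes}. Let $a$ and $b$ be intersecting meridians in minimal position. They bound disks $D$ and $E$ meeting only in arcs, which we call \emph{chords}. Fix a point $o \in a - b$ and let $\calE_0$ be the set of all chords.

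Suppose $\calE_{l-1}$ is non-empty. Choose $e_l \in \calE_{l-1}$ cutting off a disk $E_l \subset E$ that contains no other chord of $\calE_{l-1}$. Let $D_l \subset D$ be the disk cut off by $e_l$ on the side away from $o$. Let $\calE_l$ be the set of chords in $D_l$, other than $e_l$. The process stops when $\calE_n$ is empty. Set
\[
a_l = D_l \cap S, \qquad b_l = E_l \cap S, \qquad \gamma_l = a_l \cup b_l .
\]
Note that $a_{l+1}$ lies in the interior of $a_l$, and that the interior of $b_l$ is a component of $b - a_l$. The curve $\gamma_l$ has two \emph{corners}, at $\bdy e_l$. It bounds $D_l \cup E_l$, and it is essential by minimal position. At the two corners $b_l$ leaves $a$ on the same side, and $a_l$ leaves $b$ on the same side. So consecutive terms of $a, \gamma_1, \ldots, \gamma_n, b$ can be pushed off each other. This is the \emph{surgery path}.

\subsection{Early and late times}
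For the rest of the section fix a hyperbolic metric on $S$ and take $a$ and $b$ to be geodesics. For a domain $X$, let $\bdy^* X$ be the union of the geodesics homotopic to its boundary curves. We say that the time $l$ is
\begin{itemize}
\item \emph{early} for $X$ if the interior of $a_l$ crosses $\bdy^* X$ at least three times, and
\item \emph{late} for $X$ if some component of $b - a_l$ crosses $\bdy^* X$ at least three times.
\end{itemize}
The early times form an initial segment of $[1,n]$ and the late times form a terminal segment. A time may be both. If $l$ is neither then, allowing for the corners,
\begin{equation}\label{Eqn:Middle}
\iota(\gamma_l, \bdy^* X) \leq 6 .
\end{equation}

\begin{proposition}\label{Prop:Path}
There is a universal $K$ with the following property. Suppose that $i \leq j$ and that $\gamma_i$ and $\gamma_j$ cut the domain $X$.
\begin{enumerate}
\item If $d_X(\gamma_i, \gamma_j) > K$ then $a$ and $b$ cut $X$, the time $j$ is not early, the time $i$ is not late, and $d_X(a,b) \geq d_X(\gamma_i, \gamma_j)/K$.
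\item If $X$ is not an annulus and is cut by $a$ and $b$, then
\[
d_X(a, \gamma_i) + d_X(\gamma_i, \gamma_j) + d_X(\gamma_j, b) \leq d_X(a,b) + K .
\]
\end{enumerate}
\end{proposition}

We first describe the effect of tightening $\gamma_l$.

\begin{lemma}\label{Lem:Tighten}
Suppose that $X$ is non-annular, and that $\bdy X$ is in minimal position with $a$ and $b$ and avoids $a \cap b$. Then each element of $\kappa_X(\gamma_l)$ is a concatenation of at most three components of $\gamma_l \cap X$ and at most two embedded arcs of $\bdy X$.
\end{lemma}

\begin{proof}
Cut $\gamma_l$ along $\bdy X$, and call the arcs containing a corner \emph{special}. Only special arcs can bound bigons with $\bdy X$. Removing an innermost bigon deletes a special arc and joins its two neighbors along an embedded arc of $\bdy X$. Declare the result special. While there are two special arcs, each is built from at most two original arcs. When one is absorbed by the other's removal, the result is built from at most three. After this, each removal deletes the only special arc and joins two original arcs.
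\end{proof}

\subsection{Non-annular domains}
We now prove Proposition~\ref{Prop:Path} for non-annular $X$. Realize $X$ as a component of $S - \bdy^* X$, slightly shrunk. We consider only times $l$ for which $\gamma_l$ cuts $X$.

If $l$ is early, or if $b$ misses $X$, then the interior of $a_l$ contains a component of $a \cap X$. This component is not crossed by $\gamma_l$. So Lemma~\ref{Lem:Tighten} and (P1) give $d_X(a, \gamma_l) = O(1)$. If $l$ is late, or if $a$ misses $X$, then some component of $b \cap X$ misses $a_l$, and in the same way $d_X(\gamma_l, b) = O(1)$. So (1) follows once we prove (2).

If $X = S$, remove a small disk avoiding all the curves of some geodesic in $\calC(S)$ from $a$ to $b$. This preserves the distance from $a$ to $b$ and does not decrease any other distance. So we may assume that $X$ has boundary. Expel triangles from $X$.

Let $\alpha$ be an arc of $a \cap X$ or, if $a \subset X$, an essential arc disjoint from $a$. Choose $\beta$ similarly for $b$, keeping everything pairwise in minimal position. Let $\alpha = \delta_0, \ldots, \delta_T = \beta$ be a unicorn path~\cite{HPW}. Thus $\delta_t = \alpha_t \cup \beta_t$, where the $\alpha_t$ are decreasing initial segments of $\alpha$ and the $\beta_t$ are increasing initial segments of $\beta$. The arcs $\alpha_{t-1}$ and $\beta_t$ meet in at most two points. By~\cite[Lemma~3.5 and Section~5]{HPW}, every subpath lies within $O(1)$ of a geodesic of $\calC(X)$ between its ends. (The argument there applies equally when $\xi(X) = 1$.) So for $s \leq t$,
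\[
d_X(\alpha, \delta_s) + d_X(\delta_s, \delta_t) + d_X(\delta_t, \beta) \leq d_X(\alpha, \beta) + O(1).
\]

Set $t(l) = 0$ if $l$ is early, and $t(l) = T$ if $l$ is late but not early. Otherwise let $t(l)$ be the least $t$ so that $\beta_t$ crosses some component of $a_l \cap X$ at least three times, or $T$ if there is none. The function $t(l)$ is non-decreasing. So (2) is a consequence of the following.

\begin{claim}
$d_X(\gamma_l, \delta_{t(l)}) = O(1)$.
\end{claim}

\begin{proof}
We may assume $l$ is neither early nor late. Then $a_l \cap X$ and $b_l \cap X$ have $O(1)$ components. By Lemma~\ref{Lem:Tighten}, any essential arc or curve in $X$ that crosses $\gamma_l$ only $O(1)$ times is within $O(1)$ of $\pi_X(\gamma_l)$. This settles the case where $\beta$ crosses no component of $a_l \cap X$ three times. Otherwise put $t = t(l)$. Then $\beta_{t-1}$ crosses $a_l$ only $O(1)$ times. If $\alpha_{t-1}$ crosses each component of $b_l \cap X$ at most twice, then $\delta_{t-1}$ crosses $\gamma_l$ only $O(1)$ times and we are done.

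If not, choose an arc $b' \subset b_l \cap X$ crossing $\alpha_{t-1}$ exactly three times. Choose also a minimal subarc $\beta' \subset \beta_t$ that crosses some component $a'$ of $a_l \cap X$ three times. By Lemma~\ref{Lem:Graph} the graphs $G = \alpha_{t-1} \cup b'$ and $G' = a' \cup \beta'$ carry vertices $u$ and $u'$ of $\calC(X)$, with multiplicity two. Each of the graphs
\[
\delta_{t-1} \cup G, \qquad G \cup G', \qquad G' \cup (\gamma_l \cap X)
\]
has $O(1)$ edges. For the middle graph, this is because $a'$ meets $b'$ only at corners and $\alpha_{t-1}$ meets $\beta_t$ at most twice. So consecutive terms of $\delta_{t-1}, u, u', \gamma_l$ cross $O(1)$ times.
\end{proof}

\subsection{Annuli}
Now suppose that $X$ is an annulus, with core geodesic $\omega$. We work in the annular cover $S^X$. Each lift of $\omega$, other than the core, cuts off a half-plane that we call a \emph{cap}. A geodesic entering a half-plane never leaves it. So a geodesic contained in a half-plane crosses any other geodesic at most twice.

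Take an essential lift of $\gamma_l$ and a point where it meets the core. Follow the lift for one full period in each direction. We arrive at the boundaries of two caps, and these caps contain the ideal endpoints of the lift. So the lift is homotopic, relative to its endpoints, to a concatenation of two geodesic rays in caps and at most five segments in lifts of $a_l$ and $b_l$.

Do this for $\gamma_i$ and for $\gamma_j$. Lifts of $a$ do not cross each other, nor do lifts of $b$. Also, $a_j$ does not cross $b_i$. Therefore
\[
d_X(\gamma_i, \gamma_j) \leq 25 \nu + O(1),
\]
where $\nu$ is the largest number of crossings between a lift of $a_i$ and a lift of $b_j$.

A lift of $a$ or $b$ that does not cross the core either is the core or bounds a half-plane. Two lifts that do cross the core meet at most $d_X(a,b)$ times. So $\nu \leq 2$ if $a$ or $b$ misses $X$, and $\nu \leq \max\{2, d_X(a,b)\}$ otherwise.

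If $j$ is early then a lift of the interior of $a_j$ contains a segment $\sigma$ joining caps $H$ and $H'$ on opposite sides of the core. No lift of $a$ or of $b_j$ crosses $\sigma$. So away from $\sigma$ each such lift consists of at most three segments. Each segment lies in one of the simply connected sets $H$, $H'$ and $S^X - (H \cup \sigma \cup H')$. Thus $\nu \leq 9$. If $i$ is late we argue in the same way, with $\sigma$ in a lift of $b - a_i$. This completes the proof of Proposition~\ref{Prop:Path}. \qed

\section{Bounded projections and intersection number}\label{Sec:Intersection}

The next proposition is a case of the Choi--Rafi formula~\cite{CR}, with control on the constant. The constant in~\cite{Watanabe} grows too quickly for our purposes, so we give a proof. The idea of simplifying all curves of a path at once goes back to Leasure~\cite{Leasure}; see also~\cite{Webb}.

\begin{proposition}\label{Prop:Intersection}
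For every integer $k \geq 1$ there is a constant $C_k$ with the following property. Let $x$ and $y$ be curves in $S$, and let $U$ be a non-annular domain or an essential pair of pants. Suppose that no domain $Y$ nested in $U$ has $d_Y(x,y) > k$. Then
\[
\iota(x', y') \leq 2^{C_k^{\xi(U)}} \qquad \text{for all } x' \in \kappa_U(x),\ y' \in \kappa_U(y).
\]
\end{proposition}

\begin{proof}
We induct on $\xi(U)$, keeping $x$ and $y$ fixed and in minimal position. In a pair of pants, arcs cross at most twice. In general let $N \geq \xi(U) + k + 2$ be a bound valid for all strict subsurfaces of $U$. Position $U$ so that $x'$ and $y'$ are components of $x \cap U$ and $y \cap U$, in minimal position.

A \emph{chain} of length $m$ and width $L$ is a sequence $y' = z_0, z_1, \ldots, z_m = x'$ whose intermediate terms lie in $\calC(U)$ and which has $\iota(z_t, z_{t+1}) \leq L$ for all $t$. As $d_U(x,y) \leq k$, there is a chain of length at most $k+2$ and width $N$. We will show that a chain of length $m \geq 2$ and width $L \geq N$ gives a shorter chain of width $L^{O(1)}$. It then follows that $\iota(x',y') \leq N^{r}$, with $r$ depending only on $k$. This completes the induction, with $C_k = r(k+3)$.

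We may assume that $z_1$ is isotopic to neither $x'$ nor $y'$. Let $A$ be an annulus about $z_1$, with boundary in minimal position with $x'$ and $y'$. Expel their triangles from $U - A$. An arc of $x' \cap A$ crosses an arc of $y' \cap A$ at most $k$ times, because $d_A(x,y) \leq k$. A component of $x' - A$ crosses a component of $y' - A$ at most $N$ times. So if $\iota(x', z_1) \leq L$ then $\iota(x', y') \leq L^{O(1)}$, and we are done. Thus we assume that $m \geq 3$ and that $x'$ crosses $A$.

The arcs of $x' - A$ fall into at most $3|\chi(U)|$ parallel families. Enclose each family in a rectangle, whose long sides run just outside its outermost arcs. Let $\sigma$ be an arc spanning $A$ and running alongside an arc of $x' \cap A$. Let $\Lambda$ be the union of
\begin{itemize}
\item $\bdy U$, the arc $\sigma$, and the long sides of the rectangles, with
\item the part of $y'$ that is outside of $A$ and outside of the rectangles.
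\end{itemize}
Note that $x'$ meets $\Lambda$ only at its endpoints. Set $G_1 = \Lambda \cup \bdy A$. By the previous paragraph $G_1$ has $L^{O(1)}$ edges and cuts $y'$ into $L^{O(1)}$ pieces. Each piece lies in $G_1$, in a rectangle, or in the disk $A - \sigma$. So $G_1$ carries $y'$ with multiplicity $L^{O(1)}$.

Put $z_2, \ldots, z_{m-1}$ in minimal position with each other, with $\bdy A$ and with $x'$, and make them transverse to $\Lambda$. For $2 \leq t < m$, form $G_t$ by adding to $\Lambda$ as few components of $z_t - \Lambda$ as are needed to carry $z_t$. The added arcs are essential and pairwise non-parallel in the complement of a neighborhood of $\Lambda$. So $G_t$ has $L^{O(1)}$ edges. By Lemma~\ref{Lem:Graph} it carries some $z'_t \in \calC(U)$ with multiplicity two.

The graphs $G_t \cup G_{t+1}$, for $1 \leq t \leq m-2$, and the graph $G_{m-1} \cup x'$ also have $L^{O(1)}$ edges. This is because any new crossing comes from consecutive terms of the old chain. Thus $y', z'_2, \ldots, z'_{m-1}, x'$ is a chain of length $m-1$ and width $L^{O(1)}$.
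\end{proof}

\section{Shortcuts across non-holes}\label{Sec:Shortcuts}

Here we show that intersections inside of non-holes do not contribute to distance. The union of the non-holes is allowed to meet every meridian.

\begin{proposition}\label{Prop:Shortcut}
Let $W$ be a disjoint union of domains, none of which is a hole. Let $a$ and $b$ be meridians, in general position with each other and with $\bdy W$. Suppose that each meets $\bdy W$ at most $p$ times, and that they cross at most $q$ times outside of $W$. Then
\[
\dD(a,b) = O\big( (p+1)^3 \log (q+2) \big).
\]
\end{proposition}

\begin{lemma}\label{Lem:Avoid}
Let $N \subset S$ be a compact subsurface, not necessarily connected or essential, that is disjoint from some meridian. Let $x$ be a meridian.
\begin{enumerate}
\item If $x \cap N$ is empty or one arc, then $N \cup x$ is disjoint from some meridian.
\item If $x \cap N$ is two arcs, then some meridian disjoint from $x$ meets $N$ in at most one arc.
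\end{enumerate}
\end{lemma}

\begin{proof}
Choose a meridian $f \subset S - N$ that crosses $x$ as few times as possible. We may assume that it does cross $x$. An outermost arc of intersection in the disk bounded by $f$ gives an arc $w \subset f$. This arc meets $x$ only at its endpoints, and from the same side. Its union with either of the two arcs of $x - \bdy w$ bounds a disk in $V$ and can be pushed off $x$.

Suppose one of these two arcs, $x'$, misses $N$. If $w \cup x'$ bounds a disk in $S$ then that disk contains an innermost bigon between $f$ and $x'$. Removing the bigon keeps $f$ disjoint from $N$, contradicting the choice of $f$. So $w \cup x'$ gives the desired meridian. Otherwise we are in case (2), and each of the two curves meets $N$ in one arc. At least one of them is essential, as $x$ is.
\end{proof}

\begin{lemma}\label{Lem:Type}
With $W$ as above, suppose that $a$ and $b$ are in minimal position and that $a \cap b$ lies in the interior of $W$. If two curves of the surgery path have $\gamma_i \cap \bdy W = \gamma_j \cap \bdy W$, then $\dD(\gamma_i, \gamma_j) \leq 4$.
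\end{lemma}

\begin{proof}
Suppose $i < j$. Let $\alpha^+$ and $\alpha^-$ be the closures of the components of $a_i - a_j$. They miss $\bdy W$, so they lie in $W$.

Suppose first that $b_i$ and $b_j$ miss $\bdy W$. Then the connected graph $\alpha^- \cup b_i \cup \alpha^+ \cup b_j$ lies in one component of $W$, so it is disjoint from a meridian. It meets $\gamma_j$ in the single arc $b_j$. Lemma~\ref{Lem:Avoid}(1), applied to a neighborhood of the graph, gives a meridian disjoint from both $\gamma_i$ and $\gamma_j$.

Otherwise $b_i$ and $b_j$ share a point, so $b_i \subset b_j$. Let $\beta^\pm$ be the closures of the components of $b_j - b_i$; these also lie in $W$. Let $N \subset W$ be a thin neighborhood of the graph $G = \alpha^+ \cup \alpha^- \cup \beta^+ \cup \beta^-$. The curves $\gamma_i$ and $\gamma_j$ each meet $N$ in two arcs, and they coincide outside of $N$.

\smallskip\noindent\emph{Case 1: $N$ is disjoint from a meridian.}
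By Lemma~\ref{Lem:Avoid} there is a meridian $x$ disjoint from $\gamma_i$ so that $N \cup x$ is disjoint from a meridian. Let $N'$ be a thin neighborhood of $N \cup x$. Then $\gamma_j$ meets $N'$ in just two arcs. Apply the lemma again, to get a meridian $y$ disjoint from $\gamma_j$ and a meridian $f$ disjoint from $N' \cup y$. The desired path is $\gamma_i, x, f, y, \gamma_j$.

\smallskip
If $G$ is connected then we are in Case~1. So we may assume that it has two components, labelled $G^\pm = \alpha^\pm \cup \beta^\pm$. Their neighborhoods $N^\pm$ are each disjoint from some meridian.

\smallskip\noindent\emph{Case 2: one of these, say $N^+$, contains a meridian.}
Each of $\gamma_i$ and $\gamma_j$ meets the closure of $S - N^+$ in one arc. By Lemma~\ref{Lem:Avoid}(1) each is disjoint from a meridian contained in $N^+$. These two meridians are both disjoint from any meridian that misses $N^+$. So the distance is at most four.

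\smallskip\noindent\emph{Case 3: neither contains a meridian.}
By the loop theorem, a loop in $N^\pm$ that is trivial in $V$ is trivial in $S$. Let $R \subset D$ and $Q \subset E$ be the rectangles between the chords $e_i$ and $e_j$. Then $R \cap Q$ is the union of the chords having an endpoint in $\alpha^\pm \cap \beta^\pm$. Suppose such a chord has both ends in $G^+$. The subarcs of $\alpha^+$ and $\beta^+$ between its ends form a loop that is trivial in $V$, hence in $S$. This contradicts minimal position. The same holds for $G^-$. So all these chords run from $G^+$ to $G^-$, and $R \cup Q \cong G^+ \times I$. A neighborhood of $R \cup Q$ is therefore a product $I$--bundle with horizontal boundary $N^+ \cup N^-$; compare~\cite[Section~12]{MS}. Let $A$ be its vertical boundary.

Among essential disks whose boundary misses $N^+$, choose $F$ to minimize $|\bdy F \cap \bdy N^-|$. Any arc of $F \cap A$ has both ends on $\bdy N^-$. So an outermost one cuts a bigon from $A$. Remove the circles of $F \cap A$ in this bigon by innermost disk surgery, and then boundary compress $F$ along the bigon. One of the resulting disks is essential and contradicts the choice of $F$. Thus $\bdy F$ misses $\bdy N^-$. It does not lie in $N^-$, so it misses $N$, and we are in Case~1.
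\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Shortcut}]
We may remove an innermost bigon between $a$ and $b$ by moving whichever of its sides meets $\bdy W$ more often. This increases neither $|a \cap \bdy W|$ nor $|b \cap \bdy W|$, and it creates no new crossings of $a$ with $b$. So we may restore minimal position whenever we wish.

Surger the disk bounded by $a$ along an outermost bigon of the disk bounded by $b$. This gives two meridians disjoint from $a$. Each meets $\bdy W$ at most $p$ more times than $a$ does. One of them has at most half as many crossings with $b$ outside of $W$. Replace $a$ by that one and repeat. After $O(\log(q+2))$ steps, $a \cap b$ lies in $W$ and $|a \cap \bdy W| = p' = O(p \log(q+2))$.

Now take the surgery path from $a$ to $b$. The arcs $a_l$ are nested, so $\gamma_l \cap \bdy W$ takes at most $(p'+1)(p+1)^2$ values. By Lemma~\ref{Lem:Type} we may jump from any curve of the path to the last one with the same value. So $\dD(a,b) \leq 5(p'+1)(p+1)^2 + 2$.
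\end{proof}

\section{Partition and the upper bound on distance}\label{Sec:Partition}

Fix intersecting geodesic meridians $a$ and $b$, with surgery path $\gamma_1, \ldots, \gamma_n$.

\subsection{Nodes}
We organize the domains with large projection, in the manner of~\cite[Section~14]{MS} and~\cite{RS}. A domain $Y$ strictly nested in $X$ is \emph{buried} in $X$ if $d_X(\bdy Y, a)$ and $d_X(\bdy Y, b)$ are both at least $R$. Here $R > M + 3$ is a universal constant. By (P1) we may take it so large that every arc of $\kappa_X(a) \cup \kappa_X(b)$ must then cross $\bdy^* Y$ at least three times in the interior of $X$.

We define a finite set of domains, the \emph{nodes}. The surface $S$ is a node. For each non-annular node $X$ fix a geodesic in $\calC(X)$ from $\pi_X(a)$ to $\pi_X(b)$. Call a vertex \emph{outer} if it is within $R + 10$ of an end. A domain nested in $X$ that misses a non-outer vertex is buried in $X$. If $X$ is a hole, keep all vertices of the geodesic. If not, keep only the outer ones. For each kept vertex $v$, consider the annulus about $v$ and the components of $X - v$. Those that are domains cut by both $a$ and $b$ are nodes, the \emph{children} of $X$.

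\begin{lemma}\label{Lem:Nodes}
If $d_Y(a,b) > M$ then $Y$ is a node, or $Y$ is buried in a node that is not a hole. If also $Y$ is a hole then it is a node.
\end{lemma}

\begin{proof}
Let $X$ be a minimal node in which $Y$ is nested. If $Y \neq X$ then by (P3) some vertex of the geodesic for $X$ misses $Y$. By minimality this vertex was not kept. So $X$ is not a hole and $Y$ is buried in $X$. Finally, any domain containing a hole is a hole.
\end{proof}

The \emph{weight} of a node is $w(X) = d_X(a,b) + 1$ if $X$ is a hole, and is $w(X) = 1$ otherwise. A node $X$ has $O(w(X))$ children. Only $O(1)$ of them are not buried in $X$.

\begin{lemma}\label{Lem:Count}
There is a universal $C$ so that, for all $c \geq 1$, the total weight of the nodes is at most $(Cc)^{3g-5}(\Sigma_c(a,b) + c)$.
\end{lemma}

\begin{proof}
We allow $C$ to increase from line to line. Annular nodes have weight $O(1)$, so their total weight is at most a universal multiple of that of their parents. We may therefore ignore them.

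Call a node a \emph{root} if it is $S$ or is a hole with $d_X(a,b) \geq c$. The roots have total weight $O(\Sigma_c(a,b) + c)$. Every other node has weight at most $2c$. Each non-annular node is the last term of a \emph{line} $X_0, X_1, \ldots, X_r$, in which each term is a child of the one before and only $X_0$ is a root. For fixed $X_0$ and $r$, the sum of $w(X_r)$ over all lines is at most $w(X_0)(Cc)^r$. In this bound each of $X_0, \ldots, X_{r-1}$ contributes one factor, for its number of children, and $X_r$ contributes one for its weight. This deals with all lines having $r \leq 3g-5$.

Complexity decreases along a line. So the only other possibility is $r = 3g-4$, with $X_0 = S$ and $\xi(X_t) = 3g - 3 - t$. We claim that such a line has an index $t$ so that either $w(X_t) = O(1)$, or $t < r$ and $X_{t+1}$ is not buried in $X_t$. For the lines with a given such $t$, the factor contributed by $X_t$ becomes $O(1)$. Summing over $t$, these lines contribute at most $(Cc)^{3g-5}(w(S) + c)$, as required.

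Suppose the claim fails. Then all the $X_t$ are large holes. The last has complexity one and so is paired, while $S$ is not paired. So for some $t$ the hole $X = X_t$ is not paired and $Y = X_{t+1}$ is. By Theorem~\ref{Thm:Holes}(4) the partner $Y'$ is not disjoint from $X$. It does not contain $X$, since it is disjoint from $Y$. It is not contained in $X$, since that would force $\xi(X) \geq 2\xi(Y) + 1$. So $Y'$ overlaps $X$. Now $\bdy Y'$ is disjoint from $\bdy Y$, and $Y$ is buried in $X$. So $d_X(\bdy Y', a)$ and $d_X(\bdy Y', b)$ both exceed $M$. By (P4) we get $d_{Y'}(a,b) \leq 2M$. Thus $w(Y) = O(1)$, a contradiction.
\end{proof}

\subsection{The partition}
Partition $[1,n]$ into maximal intervals on which the following data are constant:
\begin{itemize}
\item for each node, whether the time is early and whether it is late;
\item for each non-annular node $X$ that is a hole, the value at time $l$ of $\max_{s \leq l} d_X(a, \gamma_s)$.
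\end{itemize}
By Proposition~\ref{Prop:Path}(2), the data for a node $X$ change $O(w(X))$ times. So the number of intervals is at most a universal multiple of the total weight.

\begin{lemma}\label{Lem:Interval}
There is a universal $C$ so that $\dD(\gamma_i, \gamma_j) \leq C^g$ for each interval $[i,j]$ of the partition.
\end{lemma}

\begin{proof}
Fix a large universal integer $k$. Call a domain $Y$ \emph{tall} if $d_Y(\gamma_i, \gamma_j) > k$. By Proposition~\ref{Prop:Path}(1), if $Y$ is tall then $d_Y(a,b) > M$, the time $j$ is not early for $Y$, and the time $i$ is not late for $Y$.

We first show that no hole is tall. A tall hole $Y$ would be non-annular and, by Lemma~\ref{Lem:Nodes}, a node. Proposition~\ref{Prop:Path}(2) gives
\[
d_Y(\gamma_s, \gamma_t) \leq d_Y(a, \gamma_t) - d_Y(a, \gamma_s) + K \qquad \text{for } s \leq t .
\]
By the choice of partition, $d_Y(a, \gamma_j) \leq d_Y(a, \gamma_s)$ for some $s \leq i$. The latter distance is at most $d_Y(a, \gamma_i) + K$. So $d_Y(\gamma_i, \gamma_j) \leq 2K \leq k$.

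For tall $Y$, let $W_Y = Y$ if $Y$ is a node. Otherwise let $W_Y$ be a non-hole node in which $Y$ is buried. In either case $W_Y$ is not a hole. If $Y$ is buried in $W_Y$ then, by the choice of $R$, any time that is early (or late) for $W_Y$ is also early (or late) for $Y$. So in either case $j$ is not early, and $i$ is not late, for $W_Y$. By the choice of partition, no time in $[i,j]$ is early or late for $W_Y$. By \eqref{Eqn:Middle}, each of $\gamma_i$ and $\gamma_j$ meets $\bdy^* W_Y$ at most six times. As $k$ is large, (P1) shows that $\bdy W_Y$ cuts no tall domain.

Suppose that $W_Y$ and $W_Z$ overlap. Then $\bdy W_Z$ cuts $W_Y$ but misses $Y$. So $Y$ is buried in $W_Y$, and $d_{W_Y}(a, \bdy W_Z) \geq R - 3 > M$. The same holds with $Y$ and $Z$ exchanged, contradicting (P4).

Thus the maximal domains among the $W_Y$ can be realized disjointly. Let $W$ be their union, possibly empty. Up to isotopy it contains every tall domain. Put $\gamma_i$, $\gamma_j$ and $\bdy W$ pairwise in minimal position, and expel triangles from the complement of $W$. The two curves meet $\bdy W$ at most $p = O(g)$ times. Their arcs do not cross in annular components of $S - W$. No tall domain is nested in any other component, so Proposition~\ref{Prop:Intersection} applies there. Hence the number $q$ of crossings outside of $W$ satisfies $\log(q+2) = O(C_k^{3g})$. Now apply Proposition~\ref{Prop:Shortcut}.
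\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The first inequality is Theorem~\ref{Thm:Lower}. For the second we may assume that $a$ and $b$ intersect. By Lemma~\ref{Lem:Interval}, $\dD(a,b)$ is at most $C^g + 2$ times the number of intervals. Lemma~\ref{Lem:Count} bounds this number. Since $g \leq 2(3g-5)$, the extra factor is absorbed by enlarging $C$.
\end{proof}

\section{Sharpness of the upper bound}\label{Sec:Sharp}

We now prove Theorem~\ref{Thm:Sharp}. The plan is to find meridians whose projection distance is less than $c$ in every strict hole, but is comparable to $c$ in very many holes. Theorem~\ref{Thm:Lower} then forces them to be far apart.

\subsection{A chain of holes}
Let $F = S_{1,1}$ if $g = 2$ and let $F = S_{0,4}$ otherwise. Fix a component $\delta$ of $\bdy F$. If $g \leq 3$ take $V = F \times I$. If $g \geq 4$, take a handlebody of genus $g-2$ and a curve in its boundary that meets every meridian. Glue a neighborhood of this curve to $\delta' \times I \subset F \times I$, where $\delta'$ is another component of $\bdy F$. Since $\delta'$ is primitive in $F \times I$, the result $V$ is a handlebody of genus $g$.

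The domain $Z_1 = F \times \{0\}$ is a hole. For an essential disk missing $Z_1$ can be surgered off the gluing annulus, as in Case~3 of Lemma~\ref{Lem:Type}, and neither side contains such a disk.

Let $Z_2 = (F \times \bdy I) \cup (\delta \times I)$; this has complexity three. Adding one to the complexity each time, extend to a chain of holes
\[
Z_1 \subset Z_2 \subset \cdots \subset Z_h = S, \qquad h = 3g - 4 .
\]
Choose three disjoint, non-parallel essential arcs in $F$, with ends on $\delta$, that cut off a hexagon. The vertical disks over these arcs have boundaries $z_1, z_2, z_3$, which bound a pair of pants in $Z_2$. Set $z = z_1$.

\begin{lemma}\label{Lem:Connector}
There is a universal $L$ with the following property. For each $k \geq 2$ there is a homeomorphism $\theta_k$ of $V$, whose restriction to $S$ is supported in $Z_k$, with $\dD(z, \theta_k z) \leq L$ and with $d_{Z_k}(z, \theta_k^r z) \geq r$ for all $r \geq 0$.
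\end{lemma}

\begin{proof}
Write $Z = Z_k$. We first find meridians that fill $Z$ and are close in $\calD(V)$, by an argument in the spirit of~\cite{CLM}. Let $U_3$ be the component of $Z - (z_1 \cup z_2)$ containing $z_3$. Any image of $z_3$ under a homeomorphism of $U_3$, fixing the boundary, cobounds a pair of pants with $z_1$ and $z_2$. So it is a meridian. Two such curves fill $U_3$. Thurston's construction~\cite{Thurston} now gives a product $\psi_3$ of twists along disks that is supported in, and pseudo-Anosov on, $U_3$. Define $U_1, U_2, \psi_1, \psi_2$ symmetrically. For large $N$ set
\[
x = \psi_3^{N}(z_3), \qquad y = \psi_1^N \psi_2^N (z_2).
\]
Then $x$ misses $z_1$ and $z_2$, and crosses $z_3$. Also $y$ misses $z_3$ and $\psi_1^N(z_1)$, and crosses $z_2$. So $x, z_1, z_3, y$ is a path in $\calD(V)$.

By (P1) it also follows that $x$ and $y$ are far apart in each of $U_3$, $U_1$ and $\psi_1^N(U_2)$. A curve missing both $x$ and $y$ therefore misses these three domains. It is then fixed by $\psi_1$, so it misses $U_2$ as well. No vertex of $\calC(Z)$ misses all of the $U_i$. Thus $d_Z(x,y) \geq 3$.

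Let $T_x$ and $T_y$ be high powers of the twists along the disks bounded by $x$ and $y$. By (P3), applied to the annulus about $y$, we have $d_Z(x, T_y x) \geq 2 d_Z(x,y) - 2$. Also $\dD(x, T_y x) \leq 2\dD(x,y)$. So, replacing $y$ by $T_y x$ a bounded number of times, we make $d_Z(x,y)$ exceed any given universal constant while keeping $\dD(x,y) = O(1)$.

Now set $\theta = \theta_k = T_x T_y$. By (P3) again, the sequence $y, x, \theta y, \theta x, \theta^2 y, \ldots$ has Gromov product at most one at each junction. Consecutive terms are far apart. So by (P2) the stable translation length of $\theta$ on $\calC(Z)$ is at least one. Finally, $\dD(z, \theta z) \leq 2\dD(x,y) + 2$.
\end{proof}

\subsection{The construction}
Fix a pseudo-Anosov map $f$ of $F$, equal to the identity on $\bdy F$, with stable translation length at least one on $\calC(F)$. Let $P$ be a large universal integer, and let $m' \geq m$ be integers larger than a universal constant. Define
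\[
\phi_1 = (f \times \mathrm{Id})^m, \qquad \phi_k = (\theta_k^P \phi_{k-1})^{m_k}\, \theta_k^P \quad (2 \leq k \leq h).
\]
Here $\phi_1$ is extended by the identity, $m_h = m'$, and $m_k = m$ for $k < h$. Each $\phi_k$ preserves $Z_k$. Note that $d_{Z_1}(z, \phi_1 z) \geq m$ and $\dD(z, \phi_1 z) = O(m)$. Our meridians are $a = z$ and $b = \phi_h z$.

For $k \geq 2$ read $\phi_k$ as a word in the letters $\theta_k$ and $\phi_{k-1}$. Applying its prefixes to $z$ gives a sequence $z = y_0, \ldots, y_N = \phi_k z$ of meridians in $Z_k$.

\begin{claim}\label{Clm:Quasi}
The sequence $(y_s)$ is a quasi-geodesic in $\calC(Z_k)$, with universal constants that do not depend on $P$. Also $d_{Z_k}(z, \phi_k z) \geq m_k$.
\end{claim}

\begin{proof}
We induct on $k$. Write $\theta = \theta_k$, $\phi = \phi_{k-1}$ and $Y = Z_{k-1}$. In $\calC(Z_k)$ the curve $z$ is within $O(1)$ of $\bdy Y$, which $\phi$ preserves. So all steps have length $O(1)$. By Lemma~\ref{Lem:Connector} the orbit $\theta^r z$ is a uniform quasi-geodesic. So for some $r_0 = O(1)$, geodesics from $\theta^{\pm r_0} z$ to $\theta^{\pm P} z$ stay far from $\bdy Y$. Since $Y$ is a hole, (P1) and (P3) give $d_Y(z, \theta^{\pm P} z) = O(1)$, independently of $P$. Thus
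\[
d_Y(\theta^{-P} z, \phi\, \theta^P z) \geq m - O(1) > M .
\]
By (P3), a geodesic between these two curves passes within $O(1)$ of $z$. The local-to-global principle now gives the first statement. The second follows, as $P$ is large.
\end{proof}

We define a tree of \emph{stages}. A stage of level $k$ is a translate $(Z, a_Z, b_Z) = u(Z_k, z, \phi_k z)$. The top stage has level $h$ and $u = \mathrm{Id}$. For $k \geq 2$, the children of a stage are the level $k-1$ stages given by $uv$, where $v$ is a prefix of the word $\phi_k$ that is followed by the letter $\phi_{k-1}$.

\begin{claim}\label{Clm:Stages}
There is a universal $M'$ so that $d_Y(a, a_Z) \leq M'$ and $d_Y(b, b_Z) \leq M'$, for every stage $Z$ and every non-annular hole $Y \subseteq Z$.
\end{claim}

\begin{proof}
This is clear for the top stage. Suppose it holds for $Z$, and let $(y_s)$ be the translated sequence from $a_Z$ to $b_Z$. Let $Y$ lie in a child of $Z$ that begins at $y_s$. Then $\bdy Y$ is within $O(1)$ of $y_s$ in $\calC(Z)$, and the $P$ letters preceding $y_s$ are all $\theta$'s.

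By Claim~\ref{Clm:Quasi} there is a universal $r_0$, independent of $P$ and $M'$, so that geodesics from $y_0$ to $y_{s - r_0}$ stay far from $\bdy Y$. We have $d_Z(a, y_0) \leq M'$. So if $P$ is large compared to $M'$ and $r_0$ then, by slim triangles, geodesics from $\pi_Z(a)$ to $y_{s-r_0}$ also stay far from $\bdy Y$. By (P3) and (P1),
\[
d_Y(a, y_s) \leq M + 3Lr_0 + 3 .
\]
Take the right-hand side as the definition of $M'$, and then fix $P$. The argument for $b$ is symmetric.
\end{proof}

\subsection{Finishing the proof}

\begin{claim}\label{Clm:Small}
We have $m' \leq d_S(a,b) = O(m')$. For every hole $Y \neq S$ we have $d_Y(a,b) = O(m)$.
\end{claim}

\begin{proof}
The first statement follows from Claim~\ref{Clm:Quasi}. For the second we may assume, by Theorem~\ref{Thm:Holes}, that $Y$ is not an annulus. Among stages of level at least two that contain $Y$, let $Z$ have the least level, $k$. By Claim~\ref{Clm:Stages} it suffices to bound $d_Y(a_Z, b_Z)$. If $Y = Z$ then this is $O(m)$, by Claim~\ref{Clm:Quasi}.

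Otherwise let $y_s$ be the term of the sequence for $Z$ that is closest to $\bdy Y$ in $\calC(Z)$. By Claim~\ref{Clm:Quasi} and (P3), there is $r_0 = O(1)$ so that the parts of the sequence before $y_{s-r_0}$ and after $y_{s + r_0}$ each contribute at most $M$ to $d_Y(a_Z, b_Z)$. There remain $O(1)$ steps. By (P1), a letter $\theta_k$ contributes $O(1)$ and a letter $\phi_1$ contributes $O(m)$.

Finally consider a letter $\phi_{k-1}$ with $k \geq 3$. Both ends of the step are meridians contained in a child of $Z$. This child does not contain $Y$, by minimality. It is not disjoint from $Y$, since $Y$ is a hole. So its boundary cuts $Y$, and the step contributes at most $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
There are $m' m^{h-2}$ stages of level one. They are distinct holes, because by Claim~\ref{Clm:Quasi} different children of a stage $Z$ have boundaries far apart in $\calC(Z)$. By Claim~\ref{Clm:Stages}, in each of them $a$ and $b$ have projection distance at least $m - 2M' \geq m/2 \geq c_0$. So Theorem~\ref{Thm:Lower} gives
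\[
m' m^{3g-5} = O(\dD(a,b)).
\]
Now suppose that $c$ is given. Take $m = \lfloor \epsilon c \rfloor$, for a small universal $\epsilon > 0$. By Claim~\ref{Clm:Small} no hole other than $S$ contributes to $\Sigma_c(a,b)$. Thus $\Sigma_c(a,b) + c = O(m')$, and the inequality of the theorem follows. If $m' = m$ then $S$ does not contribute either, so $\Sigma_c(a,b) = 0$. As $m'$ tends to infinity, so does $\Sigma_c(a,b)$.
\end{proof}

\end{document}
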